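\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\NNu}{\mathcal{N}_1(\mathfrak{u})}

\begin{document}

\title[Support varieties of Demazure modules in type $A_2$]
{An elementary calculation of the support varieties of Demazure modules
in type $A_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{JN}, Jones and Nakano determined the support varieties of the
Demazure modules for $\SL(3)$ over the first Frobenius kernel of a Borel
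subgroup. We give a short proof of their theorem, for all dominant weights
and all primes. The modules in question are spaces of polynomials, and the
theorem follows by counting the polynomials killed by one derivation. We also
show that the $G$-saturation theorem of \cite{JN} fails for the Bruhat order,
and give a direct proof of it for the left weak order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $G$ be a simply connected simple algebraic group over an algebraically
closed field $k$ of characteristic $p>0$, with Borel subgroup $B$ and Weyl
group $W$. An element $w\in W$ and a dominant weight $\lambda$ determine a
Demazure module $H^0(w,\lambda)$, the space of sections of the line bundle
$\mathcal{L}(\lambda)$ on the Schubert variety $X(w)$. For the long element
$w_0$ this is the induced module $H^0(\lambda)$. Its support variety over the
Frobenius kernel $G_1$ was found by Nakano, Parshall and Vella \cite{NPV} for
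good primes, and by the Georgia VIGRE Algebra Group \cite{UGA} for bad primes.
For $\SL(3)$, Hardesty \cite{H} has treated the higher cohomology groups
$H^i(\lambda)$.

Following a question of Parshall, Jones and Nakano \cite{JN} studied the
varieties $\V_{B_1}(H^0(w,\lambda))$ for general $w$, and determined all of
them in type $A_2$. The substance of their classification is the case
$\ell(w)=2$ \cite[Theorems 6.1.1 and 6.3.1]{JN}. For $p$-regular weights their
proof rests on a $G$-saturation theorem, obtained from parabolic versions of
spectral sequence arguments in \cite{FP} and \cite{NPV}. For the other weights
it uses the Demazure character formula, the calculation in \cite{NPV}, and a
double induction on filtered tensor products in which higher sheaf cohomology
appears. We are not aware of another proof in the literature.

\subsection{}
The purpose of this paper is to prove the theorem without these tools. We
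need only the construction of Demazure modules by iterated induction, the
induced modules for $\SL(2)$, and the description of supports as rank
varieties. Up to a character, $H^0(s_\alpha s_\beta,(a,b))$ is the space $S$
of forms of degree $a+b$ in $x,y,z$ whose degree in $z$ is at most $b$.
Nilpotent elements of rank one can be handled by inspection. A regular
nilpotent element acts as $D=x\partial_y+y\partial_z$, and for $p\ge3$ we show
that
\[
p\dim\ker(D|_S)-\dim S=\sum_{l=0}^{b}\bigl([2l-a-b-1]-[l]\bigr),
\]
where $[m]\in\{0,\dots,p-1\}$ is the residue of $m$ modulo $p$. The element
$D$ lies outside the support exactly when this sum is zero. One formula
therefore gives both the upper and the lower bound on the support.

The ingredients are classical. The space $S$ is the familiar space of sections
of a line bundle on the blow-up of $\mathbb{P}^2$ at a point. The operator $D$
is a Weitzenb\"ock derivation, and its full ring of constants
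$k[x,y^p,z^p,y^2-2xz]$ is recorded by Tonini and Yasuda
\cite[Section 5.1]{TY}. Comparing leading terms is a standard device in
invariant theory. What we add is the observation that a single basis of the
constants is adapted to both degree conditions defining $S$, together with the
resulting count. The facts that we need about $S$ and $D$ are proved below.

Section 2 fixes notation and realizes the modules as spaces of polynomials.
Section 3 proves the classification. Section 4, which is not needed for that
proof, returns to the $G$-saturation theorem \cite[Theorem 4.1.1]{JN}. There
we give a counterexample to the statement for the Bruhat order, and a short
proof for the left weak order.

\section{Demazure Modules}

\subsection{Notation}
In Sections 2 and 3, $G=\SL(E)$ where $E$ has basis $x,y,z$. Let $T$ be the
diagonal torus, and let $B$ be the stabilizer of the flag
$\langle x\rangle\subset\langle x,y\rangle$. The roots of $B$ are taken to be
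negative. Write $\alpha,\beta$ for the simple roots and
$(a,b)=a\omega_\alpha+b\omega_\beta$ for weights, labelled so that $x,y,z$
have weights $(-1,0)$, $(1,-1)$, $(0,1)$.

The minimal parabolic subgroups $P_\alpha$ and $P_\beta$ are the stabilizers
of $\langle x,y\rangle$ and $\langle x\rangle$, respectively. The weight
$\omega_\beta$ extends to a character of $P_\alpha$, and $\omega_\alpha$ to a
character of $P_\beta$. Let $G_\alpha\subset P_\alpha$ be the copy of
$\SL(\langle x,y\rangle)$ fixing $z$, and $G_\beta\subset P_\beta$ the copy of
$\SL(\langle y,z\rangle)$ fixing $x$.

The group $G$ acts on the symmetric algebra $k[x,y,z]$ of $E$. A subscript on
a polynomial ring denotes a homogeneous component. The Lie algebra $\fu$ of
the unipotent radical of $B$ consists of the derivations
\begin{equation}\label{eq:X}
X=c_1x\,\partial_y+(c_2y+c_3x)\,\partial_z,\qquad c_1,c_2,c_3\in k.
\end{equation}
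The unipotent radicals of $P_\alpha$ and $P_\beta$ have Lie algebras
$\fu_\alpha=\{c_1=0\}$ and $\fu_\beta=\{c_2=0\}$. On $E$ we have $X^3=0$, and
$X^2=0$ if and only if $c_1c_2=0$. Hence
$\NNu=\{X\in\fu: X^{[p]}=0\}$ is $\fu$ for $p\geq3$, and is
$\fu_\alpha\cup\fu_\beta$ for $p=2$.

\subsection{Rank Varieties and Induction}\label{subsec:facts}
If $X^{[p]}=0$, call a module \emph{$X$-free} if it is free over $k[t]/(t^p)$
with $t$ acting as $X$. This means that all Jordan blocks of $X$ have size
$p$. We use three standard facts.

\begin{enumerate}
\item (\cite{FP}, \cite[Theorem 5.2, Corollary 6.8]{SFB}) If $M\neq0$ is a
finite dimensional module for an algebraic group $H$, then $\V_{H_1}(M)$
identifies with the set of $X\in\Lie(H)$ such that $X^{[p]}=0$ and $M$ is not
$X$-free. In particular $\V_{B_1}(M)\subseteq\NNu$, and this variety is
unchanged when $M$ is tensored with a character of $B$.

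\item (\cite{A}, \cite[II.14]{Jan}) For $\lambda$ dominant,
$H^0(e,\lambda)=\lambda$. If $\gamma$ is a simple root and
$\ell(s_\gamma w)>\ell(w)$, then
$H^0(s_\gamma w,\lambda)\cong\ind_B^{P_\gamma}H^0(w,\lambda)$.

\item (\cite[II.2.16]{Jan}) Let $B'$ be the stabilizer of $\langle s\rangle$
in $\SL(2)=\SL(\langle s,t\rangle)$. For $m\geq0$, the $B'$-map
$\varepsilon_m:k[s,t]_m\to kt^m$ given by setting $s=0$ induces an isomorphism
$k[s,t]_m\cong\ind_{B'}^{\SL(2)}(kt^m)$.
\end{enumerate}

We apply (3) as follows. Let $Q$ be a $P_\gamma$-module and
$\varepsilon:Q\to N$ a map of $B$-modules. Frobenius reciprocity gives a
$P_\gamma$-map $Q\to\ind_B^{P_\gamma}N$. Since
$P_\gamma/B=G_\gamma/(B\cap G_\gamma)$, restriction of functions identifies
the target with $\ind_{B\cap G_\gamma}^{G_\gamma}N$. Consequently
$Q\cong\ind_B^{P_\gamma}N$ whenever $\varepsilon$ becomes a direct sum of maps
$\varepsilon_m$ upon restricting $Q$ to $G_\gamma$ and $N$ to
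$B\cap G_\gamma$.

\subsection{A Polynomial Realization}
Fix a dominant weight $\lambda=(a,b)$. Set $n=a+b$,
$M(\lambda)=H^0(s_\alpha s_\beta,\lambda)$, and
\begin{equation}\label{eq:S}
S=S(a,b)=\bigoplus_{l=0}^{b}z^l\,k[x,y]_{n-l}.
\end{equation}
This is the degree $n$ component of the ideal $(x,y)^a$. It is therefore a
$P_\alpha$-module, and \eqref{eq:S} remains valid after any change of basis of
$E$ that preserves $\langle x,y\rangle$.

\begin{prop}\label{prop:model}
There is an isomorphism of $P_\alpha$-modules
$M(\lambda)\cong S\otimes a\omega_\beta$.
\end{prop}

\begin{proof}
Regard $k[y,z]=k[x,y,z]/(x)$ as a $P_\beta$-module, and put
$N=k[y,z]_b\otimes a\omega_\alpha$. Setting $y=0$ gives a $B$-map
$N\to kz^b\otimes a\omega_\alpha=\lambda$. For $G_\beta$ this map is
$\varepsilon_b$, so $N\cong\ind_B^{P_\beta}\lambda$.

In $k[y,z]$ the element $y$ is a $B$-eigenvector of weight
$\omega_\alpha-\omega_\beta$. Thus setting $x=0$ gives a $B$-map
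\[
S\otimes a\omega_\beta\longrightarrow y^a\,k[y,z]_b\otimes a\omega_\beta\cong N.
\]
For $G_\alpha$, which fixes $z$, this map is
$\bigoplus_{l=0}^b\varepsilon_{n-l}$. Therefore
$S\otimes a\omega_\beta\cong\ind_B^{P_\alpha}N\cong M(\lambda)$.
\end{proof}

\section{Support Varieties for the Root System $A_2$}

\subsection{Elements of Length Two}
As in \cite{JN}, consider the following conditions on $\lambda=(a,b)$:
\begin{align}
&p\nmid(a+1)(b+1)(a+b+2),\tag{A}\label{eq:A}\\
&p\nmid(b+1)(2a+b+2).\tag{B}\label{eq:B}
\end{align}

\begin{thm}[{\cite[Theorems 6.1.1 and 6.3.1]{JN}}]\label{thm:main}
For every prime $p$ and every dominant weight $\lambda=(a,b)$,
\[
\V_{B_1}(M(\lambda))=
\begin{cases}
\fu & \text{if $p\geq3$ and at least one of \eqref{eq:A}, \eqref{eq:B} holds},\\
\fu_\alpha & \text{if $b=0$ and $p\mid a+1$},\\
\fu_\alpha\cup\fu_\beta & \text{otherwise}.
\end{cases}
\]
\end{thm}

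By Proposition \ref{prop:model} and fact (1), we must decide for which
$X\in\NNu$ the module $S$ is $X$-free. We consider first the elements
\eqref{eq:X} with $c_1c_2=0$, and then those with $c_1c_2\neq0$.

\subsection{Elements of Rank One}

\begin{lem}\label{lem:rankone}
If $X\in\fu_\alpha$, then $S$ is not $X$-free. If
$X\in\fu_\beta\setminus\fu_\alpha$, then $S$ is $X$-free if and only if $b=0$
and $p\mid a+1$.
\end{lem}

\begin{proof}
The case $X=0$ is clear. A nonzero $X\in\fu_\alpha$ has the form $h\partial_z$
with $0\neq h\in\langle x,y\rangle$. Choose $h'\in\langle x,y\rangle$ linearly
independent of $h$. Then $(h')^n\in S$ is killed by $X$. It is not divisible
by $h$, so it does not lie in $XS$. Hence $S$ is not $X$-free.

Let $X\in\fu_\beta\setminus\fu_\alpha$. After replacing $z$ by $z-(c_3/c_1)y$
and rescaling $x$, we have $X=x\partial_y$. This operator preserves the
summands in \eqref{eq:S}, which have dimensions $n+1,n,\dots,a+1$. If $S$ is
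$X$-free, then so is each summand, and $p$ divides all of these numbers. This
forces $b=0$ and $p\mid a+1$. Conversely, in that case the monomials
$x^{a-j}y^j$ with $p\mid j+1$ are free generators of $S=k[x,y]_a$.
\end{proof}

\subsection{Regular Elements}
In this subsection $p\geq3$ and $c_1c_2\neq0$. The vectors $X^2z$ and $Xz$
form a basis of $\langle x,y\rangle$. Taking them as the new $x$ and $y$, we
may assume that $X$ is
\[
D=x\partial_y+y\partial_z.
\]
Recall that $[m]$ is the least nonnegative residue of $m$ modulo $p$.

\begin{lem}\label{lem:count}
We have
\begin{equation}\label{eq:count}
p\dim\ker(D|_S)-\dim S=\sum_{l=0}^{b}\bigl([2l-n-1]-[l]\bigr).
\end{equation}
\end{lem}

\begin{proof}
Since $Dx=0$, we may set $x=1$. Then
\[
S=\{f\in k[y,z]:\ \deg_zf\leq b,\ \deg f\leq n\},\qquad
D=\partial_y+y\partial_z.
\]
Put $q=z-y^2/2$. We have $k[y,z]=k[y,q]$ with $Dy=1$ and $Dq=0$, so the kernel
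of $D$ on $k[y,z]$ is $k[y^p,q]$. Because $z^p=q^p+(y^2/2)^p$, the product
$q^{[l]}z^{l-[l]}$ is a monic polynomial of degree $l$ in $q$ with
coefficients in $k[y^p]$. The kernel therefore has the basis
\[
f_{j,l}=y^{pj}\,q^{[l]}\,z^{l-[l]},\qquad j,l\geq0.
\]

The part of $f_{j,l}$ of highest degree in $z$ is $y^{pj}z^l$. Its part of
highest total degree is a nonzero multiple of $y^{pj+2[l]}z^{l-[l]}$. Each of
these two monomials determines $(j,l)$; for the second one, the exponent of
$y$ determines $[l]$ since $p$ is odd. So for either degree, leading terms
cannot cancel in a linear combination of the $f_{j,l}$. It follows that
$\ker(D|_S)$ has as a basis those $f_{j,l}$ which lie in $S$, namely those
with
\[
l\leq b\quad\text{and}\quad pj\leq n-l-[l].
\]

Fix $l\leq b$, and let $m=n-l-[l]$. As $m>-p$, the number of $j\geq0$ with
$pj\leq m$ is $d_l=\lfloor m/p\rfloor+1$. Thus
\[
pd_l=m+1+[-m-1]=(n-l+1)+[2l-n-1]-[l].
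\]
Now sum over $l$, and use $\dim S=\sum_{l=0}^b(n-l+1)$.
\end{proof}

\begin{lem}\label{lem:regular}
The module $S$ is $D$-free if and only if, modulo $p$,
\begin{equation}\label{eq:cong}
b\equiv-1,\quad\text{or}\quad(a,b)\equiv(-1,0),\quad\text{or}\quad
(a,b)\equiv(0,-2).
\end{equation}
\end{lem}

\begin{proof}
There are $\dim\ker(D|_S)$ Jordan blocks, each of size at most $p$. So $S$ is
$D$-free if and only if the sum in \eqref{eq:count} is zero.

The map $\sigma(l)=2l-n-1$ permutes $\mathbb{F}_p$, so any $p$ consecutive
terms of that sum add up to zero. Put $c=[b+1]$ and
$I=\{0,\dots,c-1\}\subset\mathbb{F}_p$. The sum is then
\[
\sum_{i\in\sigma(I)}[i]-\sum_{i\in I}[i].
\]
Since $I$ consists of the $c$ smallest residues, this is zero if and only if
$\sigma(I)=I$. There are four cases.
\begin{itemize}
\item If $c=0$, then $b\equiv-1$ and $I$ is empty, so $\sigma(I)=I$.
\item If $c=1$, then $b\equiv0$. The condition is $\sigma(0)=0$, that is,
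$n\equiv-1$.
\item If $c=p-1$, then $b\equiv-2$. The condition is $\sigma(-1)=-1$, that is,
$n\equiv-2$.
\item If $2\leq c\leq p-2$, then adding $2$ moves both $c-2$ and $c-1$ out of
$I$, but moves only $\sigma(c-1)$ out of $\sigma(I)$. Hence $\sigma(I)\neq I$.
\end{itemize}
As $a=n-b$, this gives \eqref{eq:cong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:rankone}, the support meets $\fu_\alpha\cup\fu_\beta$ in
$\fu_\alpha$ if $b=0$ and $p\mid a+1$, and contains $\fu_\alpha\cup\fu_\beta$
otherwise. This settles the case $p=2$.

Let $p\geq3$. By Lemma \ref{lem:regular}, the support contains none of the
remaining elements of $\fu$ if \eqref{eq:cong} holds, and all of them if it
does not. Note that \eqref{eq:cong} holds when $b=0$ and $p\mid a+1$. It only
remains to see that \eqref{eq:cong} is equivalent to the failure of both
\eqref{eq:A} and \eqref{eq:B}. Both fail if $p\mid b+1$. If $p\nmid b+1$, both
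fail exactly when $p$ divides
\[
2a+b+2=2(a+1)+b=a+(a+b+2)
\]
as well as one of $a+1$ and $a+b+2$. These two possibilities are
$(a,b)\equiv(-1,0)$ and $(a,b)\equiv(0,-2)$.
\end{proof}

\subsection{The Remaining Elements of $W$}
The module $H^0(e,\lambda)$ is one dimensional, so its support is $\NNu$. By
Subsection \ref{subsec:facts},
$H^0(s_\alpha,\lambda)\cong k[x,y]_a\otimes(a+b)\omega_\beta$. This is a twist
of $S(a,0)$, so its support is given by Theorem \ref{thm:main} for the weight
$(a,0)$. For $w_0$, fact (1) gives $\V_{G_1}(H^0(\lambda))\cap\NNu$, which is
the form in which \cite{JN} records the answer. These results are collected in
Table \ref{tab:A2}.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|l}
$w$ & $\V_{B_1}(H^0(w,\lambda))$ & $\lambda=(a,b)$\\[2pt]
\hline
$e$ & $\NNu$ & all $\lambda$\\[2pt]
$s_\alpha$ & $\fu_\alpha$ & $p\mid a+1$\\[2pt]
 & $\NNu$ & $p\nmid a+1$\\[2pt]
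$w_0$ & $\V_{G_1}(H^0(\lambda))\cap\NNu$ & all $\lambda$
\end{tabular}
\medskip
\caption{Supports for $w=e$, $s_\alpha$, $w_0$, for every prime $p$.}
\label{tab:A2}
\end{table}

The cases $w=s_\beta$ and $w=s_\beta s_\alpha$ follow by applying the diagram
automorphism, which interchanges $\alpha$ with $\beta$ and $a$ with $b$. This
recovers the whole classification in \cite[Section 6]{JN}. The case $b=0$ of
Lemma \ref{lem:rankone} also gives the answer in type $A_1$: the $B_1$-support
of $k[x,y]_a$ is $\{0\}$ if $p\mid a+1$, and is the whole root space
otherwise.

\section{$G$-Saturation}

\subsection{The Bruhat Order}
In \cite[Theorem 4.1.1]{JN} the inclusion
\begin{equation}\label{eq:sat}
G\cdot\V_{B_r}(H^0(w_2,\lambda))\subseteq G\cdot\V_{B_r}(H^0(w_1,\lambda))
\end{equation}
is asserted whenever $w_1<w_2$ in the Bruhat order. It does not hold in this
generality.

\begin{example}
Let $G=\SL(3)$, $p\geq3$, $r=1$ and $\lambda=(p-1,1)$. Take $w_1=s_\alpha$ and
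$w_2=s_\alpha s_\beta$. By \eqref{eq:S}, $H^0(w_2,\lambda)$ has dimension
$2p+1$. Its support is therefore $\fu$, which contains matrices of rank two.
By Table \ref{tab:A2}, the support of $H^0(w_1,\lambda)$ is $\fu_\alpha$. All
matrices in $G\cdot\fu_\alpha$ have rank at most one, so \eqref{eq:sat} fails.
\end{example}

The argument in \cite{JN} passes from $w_1$ to $w_2$ by multiplying on the
left by simple reflections, so it applies to the left weak order. That version
is sufficient for their calculation in type $A_2$.

\subsection{The Left Weak Order}
Now let $G$ be any connected reductive group with simply connected derived
group, and let $r\geq1$. Fact (2) of Subsection \ref{subsec:facts} holds in
this setting. We use two further standard results.

\begin{enumerate}
\setcounter{enumi}{3}
\item (\cite{A}, \cite[II.14]{Jan}) In the situation of (2), for all $i>0$,
\[
R^i\ind_B^{P_\gamma}H^0(w,\lambda)\cong
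H^i(X(s_\gamma w),\mathcal{L}(\lambda))=0.
\]

\item (\cite[Theorem 5.2, Corollary 6.8]{SFB}) Let $H$ be an infinitesimal
group scheme of height at most $r$. The points of $\V_H(k)$ correspond,
naturally in $H$, to homomorphisms $\phi:\mathbb{G}_{a(r)}\to H$. The group
algebra of $\mathbb{G}_{a(r)}$ has a distinguished subalgebra
$A=k[u_{r-1}]/(u_{r-1}^p)$. For a finite dimensional $H$-module $M$, the point
$\phi$ lies in $\V_H(M)$ if and only if $M$ is not free over $A$, acting
through $\phi$.
\end{enumerate}

The proof below factors induction through a Frobenius kernel, as in
\cite[Theorem 5.4.1]{NPV}, but uses a \v{C}ech complex in place of the
spectral sequences.

\begin{thm}
Let $\lambda$ be dominant, and suppose that $w_2=vw_1$ with
$\ell(w_2)=\ell(v)+\ell(w_1)$. Then \eqref{eq:sat} holds for all $r\geq1$.
\end{thm}

\begin{proof}
By induction on $\ell(v)$, we may assume that $v=s_\gamma$ is simple. Put
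$P=P_\gamma$ and $N=H^0(w_1,\lambda)$. By (2) and (5), it is enough to prove
that
\[
\V_{P_r}(\ind_B^PN)\subseteq P\cdot\V_{B_r}(N).
\]

Let $Z=\ind_B^{P_rB}N$. As a $P_r$-module, $Z$ is $\ind_{B_r}^{P_r}N$.
Shapiro's lemma gives $\Ext^\bullet_{P_r}(Z,Z)\cong\Ext^\bullet_{B_r}(Z,N)$,
and the cohomology ring of $P_r$ acts on the right side through
$\Ext^\bullet_{B_r}(N,N)$. Hence $\V_{P_r}(Z)\subseteq\V_{B_r}(N)$.

Let $\mathcal{F}$ be the vector bundle on $Y=P/P_rB$ associated to $Z$. It is
the direct image of $\mathcal{L}(N)$ under the finite map $P/B\to Y$, so
$H^i(Y,\mathcal{F})\cong R^i\ind_B^PN$ (cf.\ \cite[I.5]{Jan}). The normal
subgroup $P_r$ acts trivially on $Y$, and hence acts $\mathcal{O}_Y$-linearly
on $\mathcal{F}$. The fiber at $gP_rB$ is the conjugate of $Z$ by $g\in P$,
and has support $g\cdot\V_{P_r}(Z)$.

Take a point $\phi$ of $\V_{P_r}(k)$ outside $P\cdot\V_{B_r}(N)$. By (5), the
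fiber of $\mathcal{F}$ at every closed point is free over $A$. Lifting an
$A$-basis of a fiber to local sections gives an $A$-linear map of vector
bundles $\mathcal{O}_Y\otimes A^m\to\mathcal{F}$ near that point. It is
bijective on the fiber, so it is an isomorphism on an affine neighborhood.
Cover $Y$ by finitely many such neighborhoods. By (4), the \v{C}ech complex of
this cover gives an exact sequence of $A$-modules
\[
0\to\ind_B^PN\to C^0\to C^1\to\cdots\to C^d\to0
\]
in which every $C^i$ is free. Splitting the sequence from the right shows that
$\ind_B^PN$ is projective, hence free, over $A$. Thus
$\phi\notin\V_{P_r}(\ind_B^PN)$.
\end{proof}

\end{document}
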